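\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Endpoint decay and Strichartz estimates]{Endpoint decay and Strichartz estimates for unitary representations of semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrix coefficients of unitary representations of semisimple Lie groups typically decay exponentially when the vectors are smooth, whereas no pointwise rate holds for general vectors. We show that smoothness becomes irrelevant when decay is measured by the volume of level sets. For every irreducible non-tempered unitary representation with coefficients vanishing at infinity, in any real rank, there are $p>2$ and an integer $d\geq1$ such that the set where an arbitrary non-zero matrix coefficient exceeds $t$ in modulus has Haar measure asymptotic to a positive multiple of $t^{-p}(\log 1/t)^{d-1}$. The corresponding upper bound is uniform over all unit vectors. More generally, a dispersive estimate on a dense subspace, even with an $\epsilon$-loss, implies an endpoint estimate on the whole Hilbert space. We deduce endpoint Strichartz estimates on all semisimple groups and optimal bounds for all representations of $SL(n,\R)$, $n\geq3$, and $Sp(n,\R)$, $n\geq2$, without invariant vectors. The main tool is the plurisubharmonicity of the spectral radius along the principal series.
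\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For a unitary representation $\pi$ of a group $G$ in a Hilbert space $\cH$, the counterpart of dispersion is the decay of the matrix coefficients
\[
u_{v,w}(g)=\langle\pi(g)v,w\rangle,\qquad v,w\in\cH .
\]
This decay governs rates of mixing, ergodic theorems and lattice point counting, see \cite{GN}. Throughout the paper $G$ is a connected non-compact semisimple Lie group with finite centre and real rank $r$, and $K$ is a maximal compact subgroup.

The model case is that of an irreducible square-integrable representation, where the Schur relations give
\[
\|u_{v,w}\|_{L^2(G)}=c_\pi\|v\|\|w\|.
\]
This statement is exact and holds for all vectors. For other representations the classical estimates have only one of these two features (cf.\ \cite{BCNT}):\medskip
\begin{itemize}
\item pointwise estimates and asymptotic expansions give the exact rate, but require smooth or $K$-finite vectors;\smallskip
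\item $L^q$ estimates hold for all vectors, but only for $q$ strictly larger than a critical exponent.
\end{itemize}\medskip

For the metaplectic representation of $Mp(n,\R)$, Cauli, Nicola and Tabacco \cite{CNT} reached the critical exponent with vectors of low regularity. Refining a result of Howe \cite{Howe}, they proved that
\begin{equation}\label{cnt}
\|\langle\widehat S\psi,\varphi\rangle\|_{L^{4n,\infty}(Mp(n,\R))}\lesssim\|\psi\|_{M^1}\|\varphi\|_{M^1},
\end{equation}
where $M^1$ is a modulation space, and they obtained Strichartz estimates in which the group element replaces time. They proposed to look for such estimates on $SL(n,\R)$ and on general semisimple groups, and to identify the spaces which should replace the modulation spaces.

Here we carry out this programme for non-tempered representations, that is, those which are not weakly contained in $L^2(G)$. It turns out that no regularity at all is needed, and that every matrix coefficient obeys the same asymptotic law.

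\begin{theorem}[Asymptotic law for matrix coefficients]\label{thm1}
Let $\pi$ be an irreducible non-tempered unitary representation of $G$ whose matrix coefficients vanish at infinity. There exist $p\in(2,\infty)$, $d\in\{1,\ldots,r\}$ and $C>0$ such that, for all unit vectors $v,w\in\cH$,
\begin{equation}\label{main}
\meas\{g\in G:\ |u_{v,w}(g)|>t\}\leq C\,t^{-p}\Big(\log\frac et\Big)^{d-1},\qquad 0<t\leq1,
\end{equation}
and the limit
\begin{equation}\label{limit}
\Lambda(v,w)=\lim_{t\to0}\frac{\meas\{g\in G:\ |u_{v,w}(g)|>t\}}{t^{-p}(\log 1/t)^{d-1}}
\end{equation}
exists and is strictly positive.
\end{theorem}

If $G$ is simple, vanishing at infinity only excludes the trivial representation \cite{HM}. The theorem shows that $\|u_{v,w}\|_q^q\sim p\,(d-1)!\,\Lambda(v,w)(q-p)^{-d}$ as $q\downarrow p$. It also gives a dichotomy: if $d=1$ all matrix coefficients belong to $L^{p,\infty}(G)$, and if $d>1$ none does, except $0$.

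To describe $p$ and $d$ we need some notation (see Section \ref{sec2}). Let $\kappa:G\to\fa^+$ be the Cartan projection onto the closed positive Weyl chamber and let $\rho$ be the half sum of the positive roots. Let $X_1,\ldots,X_r$ generate the edges of $\fa^+$, normalized by $2\rho(X_j)=1$. For $\theta\in\fa^*$ we set $\theta_j=\theta(X_j)$ and
\begin{equation}\label{pd}
h_\theta(g)=e^{-\theta(\kappa(g))},\qquad \frac1p=\min_j\theta_j,\qquad d=\#\Big\{j:\ \theta_j=\frac1p\Big\}.
\end{equation}
We call $\theta$ {\it admissible} if $0<\min_j\theta_j<1/2$. The right-hand side of \eqref{main} is then the order of magnitude of $\meas\{h_\theta>t\}$ as $t\to0$. In Theorem \ref{thm1} one has $\theta=\rho-\re\nu$, where $\nu$ is the Langlands parameter of $\pi$.

The upper bound is a case of the following result, in which irreducibility is not assumed.

\begin{theorem}[Uniform endpoint estimate]\label{thm2}
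Let $\theta$ be admissible, with $p,d$ as in \eqref{pd}, and let $\pi$ be a unitary representation of $G$. Suppose that
\begin{equation}\label{disp}
|u_{v,v}(g)|\leq C_{v,\epsilon}\,h_\theta(g)^{1-\epsilon},\qquad g\in G,
\end{equation}
for every $\epsilon>0$ and every $v$ in a set with dense span in $\cH$. Then \eqref{main} holds for all unit vectors $v,w\in\cH$. Moreover, if $|f|\leq1$ and $f$ vanishes outside a set of measure at most $s$, $s\geq e$, then
\begin{equation}\label{oper}
\|\pi(f)\|\leq C\,s^{1-1/p}(\log s)^{(d-1)/p}.
\end{equation}
In both estimates $C$ depends only on $G$ and $\theta$.
\end{theorem}

Let us compare these theorems with earlier work. By the Kunze--Stein phenomenon \cite{C78,KS}, all coefficients of a tempered representation are in $L^{2+\epsilon}$. Samei and Wiersma \cite{SW}, extending \cite{CHH}, showed that $L^{p+\epsilon}$ integrability passes from a cyclic vector to all vectors; see also Liang's recent solution \cite{Liang} of Cowling's conjecture on $L^p$ integrability. These results concern membership in Lebesgue spaces, which fails at the exponent $p$ of Theorem \ref{thm1}. The estimates of \cite{BCNT,C23} hold for all vectors and bound the quadratic mean of $u_{v,w}$ over each double coset $KgK$, but such a mean does not control level sets at an exponent $p>2$. In real rank one, \eqref{main} follows from Cowling's inclusion $L^{p',1}*L^{p'}\subset L^{p'}$ \cite{C97}; see Ionescu \cite{Ion} for the endpoint $p=2$ of that inclusion. We are not aware of an earlier proof of \eqref{main} in higher rank, nor of \eqref{limit} for general vectors in any rank.

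Since an $\epsilon$-loss is allowed in \eqref{disp}, Theorem \ref{thm2} applies to the uniform pointwise bounds of Oh \cite{Oh}. We record two cases.

\begin{corollary}[Representations without invariant vectors]\label{cor3}
Let $\pi$ be any unitary representation of $G$ without non-zero invariant vectors, let $v,w$ be unit vectors and let $0<t\leq1$. Then
\[
\meas\{|u_{v,w}|>t\}\leq
\begin{cases}
C_n\,t^{-2(n-1)}\log(e/t)&\text{if }G=SL(n,\R),\ n\geq3,\\
C_n\,t^{-2n}&\text{if }G=Sp(n,\R),\ n\geq2.
\end{cases}
\]
\end{corollary}

Both bounds are sharp, including the logarithm (see Section \ref{sec4}). They apply, in particular, to the correlations of arbitrary $L^2$ functions with mean zero in any ergodic probability preserving action of these groups.

We now come to Strichartz estimates. For a bounded set $\cD\subset\cH$ of test vectors we set
\[
\|v\|_{\cD}=\sup_{w\in\cD}|\langle v,w\rangle|.
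\]
Every continuous seminorm on $\cH$ is of this form.

\begin{theorem}[Strichartz estimates]\label{thm4}
Let $\theta$ be admissible, with $p,d$ as in \eqref{pd}, and let $\pi$ be a unitary representation of $G$. Assume one of the following conditions.
\begin{itemize}
\item[(a)] $|u_{w,w'}|\leq h_\theta$ for all $w,w'\in\cD$.
\item[(b)] $\cD=\cN w$, where $w$ is any unit vector and $\cN$ is a group of unitary operators, normalized by $\pi(G)$, such that
\[
\|\pi(g)v\|_{\cN v}\leq C_{v,\epsilon}\,h_\theta(g)^{1-\epsilon}
\]
for every $\epsilon>0$ and every $v$ in a set with dense span.
\end{itemize}
Then, for every unit vector $v$ and $0<t\leq1$,
\[
\meas\{g\in G:\ \|\pi(g)v\|_{\cD}>t\}\leq C\,t^{-p}\Big(\log\frac et\Big)^{d-1},
\]
where $C$ depends only on $G$ and $\theta$. In particular
\[
\big\|\,\|\pi(g)v\|_{\cD}\big\|_{L^q(G)}\lesssim\|v\|,\qquad q>p .
\]
\end{theorem}

In case (a), the $TT^*$ argument with Young's inequality used in \cite{CNT} requires $q\geq2p$, and the Kunze--Stein phenomenon gives the open range $q>p$. Case (b) is modelled on the definition of $M^\infty$, and it allows a rough window. Writing $\varphi_z$, $z\in\R^{2n}$, for the time-frequency shifts of $\varphi$, we obtain the following strengthening of \eqref{cnt}.

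\begin{corollary}[The metaplectic representation]\label{cor5}
For all $\psi,\varphi\in L^2(\R^n)$,
\[
\Big\|\sup_{z\in\R^{2n}}|\langle\widehat S\psi,\varphi_z\rangle|\Big\|_{L^{4n,\infty}(Mp(n,\R))}\lesssim\|\psi\|_{L^2}\|\varphi\|_{L^2}.
\]
\end{corollary}

The proofs start from two known ideas. The first, due to Cowling, Haagerup and Howe \cite{CHH} and also used in \cite{SW}, is to compute $\|\pi(f)\|$ by testing high convolution powers on good vectors. The second, due to Kunze and Stein \cite{KS} and developed by Cowling \cite{C78}, is to interpolate between the Plancherel theorem and a trivial bound along the analytically continued principal series. We apply this interpolation to the {\it spectral radius}, which requires no uniformly bounded realization of the principal series. We then use the sub-mean value inequality on a polydisc which is thin in exactly $d-1$ directions. The polydisc extends to both sides of the critical exponent, so that gains and losses cancel on average.\medskip

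Section \ref{sec2} collects the facts on semisimple groups that we need, and Section \ref{sec3} contains the proofs. In Section \ref{sec4} we discuss sharpness and some variants.

\section{Preliminaries}\label{sec2}
Our references for this section are \cite[Chapter IV]{Hel} and \cite{Wal}.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ with a constant depending only on the data fixed in the context, and $A\asymp B$ if also $B\lesssim A$. The indicator function of a set $E$ is $\chi_E$, and $\pi(f)=\int_Gf(g)\pi(g)\,dg$. Inner products are linear in the first variable.

\subsection{Semisimple groups}
Let $G=KAN$ be an Iwasawa decomposition, and write $g\in\mathrm k(g)e^{H(g)}N$ with $\mathrm k(g)\in K$ and $H(g)\in\fa$. Let $M$ be the centralizer of $A$ in $K$. We denote by $\Sigma^+$ the set of positive roots, with multiplicities $m_\alpha$, and by $\Sigma_0^+$ the set of indivisible ones. The simple roots $\alpha_1,\ldots,\alpha_r$ are numbered so that $\alpha_i(X_j)=0$ for $i\neq j$. An element $\mu\in\fa^*$ is dominant if $\langle\mu,\alpha_j\rangle\geq0$ for all $j$, and strictly dominant if these inequalities are strict. We identify $\fa^*_\C$ with $\C^r$ through $z_j=z(X_j)$. Thus
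\[
\rho=(1/2,\ldots,1/2).
\]

The Cartan projection is defined by $g\in Ke^{\kappa(g)}K$ and satisfies $|\kappa(gg')|\leq|\kappa(g)|+|\kappa(g')|$. For dominant $\mu$ we have Harish-Chandra's inequalities \cite[Chapter IV, \S6]{Hel}
\begin{gather}
\mu(H(gk))\leq\mu(\kappa(g)),\qquad g\in G,\ k\in K,\label{hc1}\\
0\leq\mu(H(a\bar na^{-1}))\leq\mu(H(\bar n)),\qquad a\in\exp\fa^+,\ \bar n\in\overline N.\label{hc2}
\end{gather}

\subsection*{Integration in polar coordinates}
For $x\in[0,\infty)^r$ put $X=\sum x_jX_j$ and $|x|=\sum x_j=2\rho(X)$. With a suitable normalization of the Haar measure,
\begin{equation}\label{polar}
\int_Gf(g)\,dg=\int_K\int_K\int_{[0,\infty)^r}f(ke^Xk')\,e^{|x|}D(x)\,dx\,dk\,dk',
\end{equation}
where $D(x)=\prod_{\alpha\in\Sigma^+}(1-e^{-2\alpha(X)})^{m_\alpha}\in[0,1]$. If $\theta$ is admissible, we integrate first in the $d$ variables for which $\theta_j=1/p$ and obtain
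\begin{equation}\label{hdist}
\meas\{h_\theta>t\}\asymp t^{-p}(\log 1/t)^{d-1}\quad\text{as }t\to0.
\end{equation}
The lower bound persists if the other variables are restricted to $[0,1]$.

\subsection{The spherical principal series}
For $z\in\C^r$, the group $G$ acts on $L^2(K/M)$ by
\[
\Pi_z(g)\phi(k)=e^{-z(H(g^{-1}k))}\phi(\mathrm k(g^{-1}k)).
\]
This representation is unitary when $\re z=\rho$, and $|\Pi_z(g)\phi|=\Pi_{\re z}(g)|\phi|$ for every $z$.

For $\lambda\in\fa^*$ we consider the spherical function
\[
\varphi_\lambda(g)=\int_Ke^{(\lambda-\rho)(H(gk))}dk=\int_Ke^{-(\lambda+\rho)(H(g^{-1}k))}dk .
\]
If $F$ is bounded, compactly supported and $K$-bi-invariant, and $\beta\in\R^r$, then $\Pi_\beta(F)$ is the orthogonal projection onto the constants multiplied by $\int_GF(g)\varphi_{\rho-\beta}(g^{-1})\,dg$.

We have $\varphi_\lambda\leq1$ when $\lambda$ is in the convex hull of the Weyl group orbit of $\rho$. This hull contains every dominant $\lambda$ with $\lambda_j\leq1/2$ for all $j$ \cite[Chapter IV, \S8]{Hel}. Since $\rho$ is strictly dominant, there is therefore $c_0>0$ such that
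\begin{equation}\label{triv}
\|\Pi_\beta(F)\|\leq\|F\|_{L^1},\qquad\beta\in[0,c_0]^r,
\end{equation}
for all $F$ as above.

For dominant $\lambda$ and $X\in\fa^+$ we also have, by \cite{NPP},
\begin{equation}\label{npp}
\varphi_\lambda(e^X)\asymp e^{(\lambda-\rho)(X)}\prod_{\alpha\in\Sigma_0^+,\ \langle\alpha,\lambda\rangle=0}(1+\alpha(X)).
\end{equation}

Finally we use Harish-Chandra's Plancherel formula, see \cite{HC} or \cite[Chapter 13]{Wal}. Keeping only the term of the minimal parabolic subgroup and the trivial representation of $M$, we get
\[
\int_{\R^r}\|\Pi_{\rho+iy}(f)\|_{HS}^2\,|\mathbf c(y)|^{-2}dy\lesssim\|f\|_{L^2}^2,\qquad f\in L^1(G)\cap L^2(G).
\]
The Gindikin--Karpelevich formula gives
\[
|\mathbf c(y)|^{-2}\gtrsim\prod_{\alpha\in\Sigma_0^+}\frac{\langle\alpha,y\rangle^2}{1+|\langle\alpha,y\rangle|}.
\]
Extend the inner product of $\fa^*$ bilinearly and consider the entire function
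\[
Q(z)=e^{z_1^2+\ldots+z_r^2}\prod_{\alpha\in\Sigma_0^+}\langle\alpha,z-\rho\rangle .
\]
It is bounded when $\re z$ stays in a bounded set, and
\begin{equation}\label{planch}
\int_{\R^r}|Q(\rho+iy)|^2\,\|\Pi_{\rho+iy}(f)\|^2\,dy\lesssim\|f\|_{L^2}^2 .
\end{equation}

\subsection{The spectral radius}\label{secrad}
Let $z\mapsto T_z$ be an entire function on $\C^r$ with values in the bounded operators on a Banach space, and let $R(z)$ be the spectral radius of $T_z$. By Vesentini's theorem \cite{Ves}, $\log R$ is plurisubharmonic (possibly identically $-\infty$). Indeed, it is the decreasing limit of the plurisubharmonic functions $2^{-m}\log\|T_z^{2^m}\|$.

\subsection{The Langlands classification}\label{seclang}
For $J\subset\{1,\ldots,r\}$ let $P_J=M_JA_JN_J$ be the standard parabolic subgroup with $\fa_J=\operatorname{span}\{X_j:\,j\in J\}$, and let $K_J=K\cap M_J$. We regard $\fa_J^*$ as a subspace of $\fa^*$ by means of the inner product. Given a unitary representation $\sigma$ of $M_J$ and $\nu\in(\fa_J^*)_\C$, let $\mathcal I(\sigma,\nu)$ be the space of left $K$-finite smooth functions on $G$, with values in the space of $\sigma$, such that
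\[
f(gme^Xn)=e^{-(\nu+\rho)(X)}\sigma(m)^{-1}f(g),\qquad m\in M_J,\ X\in\fa_J,\ n\in N_J .
\]

Let $\pi$ be irreducible, unitary and non-tempered. By the Langlands classification (see \cite[Chapter 5]{Wal} or \cite[Chapter IV]{BW}), the $K$-finite vectors of $\pi$ form a quotient of some $\mathcal I(\sigma,\nu)$. Here $J\neq\emptyset$, $\sigma$ is irreducible and tempered, and $\lambda=\re\nu$ satisfies
\[
\langle\lambda,\alpha_j\rangle>0\ \text{ for }j\in J,\qquad\langle\lambda,\alpha_j\rangle=0\ \text{ for }j\notin J.
\]
In particular every $K$-finite matrix coefficient of $\pi$ has the form
\begin{equation}\label{std}
u(g)=\int_K\langle f(g^{-1}l),f'(l)\rangle\,dl,\qquad f\in\mathcal I(\sigma,\nu),\ f'\in\mathcal I(\sigma,-\bar\nu).
\end{equation}
Moreover, by Langlands' limit formula (same references), for at least one such coefficient $e^{(\rho-\nu)(X)}u(e^X)$ has a non-zero limit as $X\to\infty$ along the ray generated by $\sum_{j\in J}X_j$.

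We need a version of this formula on the faces of $\fa_J\cap\fa^+$. The proof follows the classical one.

\begin{proposition}\label{pro6}
Every $K$-finite matrix coefficient $u$ of $\pi$ satisfies $|u|\lesssim\varphi_\lambda$. If $\emptyset\neq I\subset J$, then
\[
u_I(k,b)=\lim e^{(\rho-\nu)(Y)}u(ke^Yb),\qquad Y=\sum_{i\in I}y_iX_i,\quad\min_{i\in I}y_i\to+\infty,
\]
exists and is a continuous function of $(k,b)\in K\times G$. For some $u$ and some $X'=\sum_{j\notin I}x_jX_j$ with $x_j\geq0$ we have $u_I(e,e^{X'})\neq0$.
\end{proposition}

\begin{proof}
Let $f,f'$ be as in \eqref{std}. We claim that
\begin{equation}\label{major}
|\langle f(g_1),f'(g_2)\rangle|\lesssim\int_{K_J}e^{-(\rho+\lambda)(H(g_1l'))}e^{-(\rho-\lambda)(H(g_2l'))}dl'.
\end{equation}
Write $g_i=k_im_ia_in_i\in KM_JA_JN_J$. The two sides depend on $a_i$ and $n_i$ in the same way, so we may take $a_i=n_i=e$. The right-hand side is then $\Xi_{M_J}(m_2m_1^{-1})$, where $\Xi_{M_J}$ is the Harish-Chandra function of $M_J$. The left-hand side is $|\langle\sigma(m_2m_1^{-1})f(k_1),f'(k_2)\rangle|$, and $f(K)$, $f'(K)$ are bounded subsets of a finite dimensional space of $K_J$-finite vectors. Since $\sigma$ is tempered, \eqref{major} follows. Inserting it in \eqref{std} we get $|u|\lesssim\varphi_\lambda$.

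Let $\Phi$ be a continuous function on $G$ with $\Phi(gme^Xn)=e^{-2\rho(X)}\Phi(g)$ for $me^Xn\in P_J$. Integration along the fibres of $G/P_J\to G/P_I$ gives
\[
\int_K\Phi(l)\,dl=\int_{K_I}\int_{\overline N_I}\Phi(l\bar n)\,d\bar n\,dl,
\]
for a suitable Haar measure on $\overline N_I$. We apply this to $\Phi(g)=\langle f(b^{-1}a^{-1}g),f'(kg)\rangle$, where $a=e^Y$, and replace $\bar n$ by $a\bar na^{-1}$. As $a$ commutes with $K_I$, we obtain
\[
e^{(\rho-\nu)(Y)}u(kab)=\int_{K_I}\int_{\overline N_I}\langle f(b^{-1}l\bar n),f'(kl\,a\bar na^{-1})\rangle\,d\bar n\,dl .
\]
The integrand converges pointwise, because $a\bar na^{-1}\to e$.

Choose $\delta\in(0,1)$ such that $\rho-\delta\lambda$ is dominant. Since $\lambda-\rho=(1-\delta)\lambda-(\rho-\delta\lambda)$, \eqref{hc2} gives
\[
(\lambda-\rho)(H(a\bar na^{-1}))\leq(1-\delta)\lambda(H(\bar n)).
\]
Also, $H(b^{-1}g)-H(g)$ is bounded for $g\in G$ and $b$ in a compact set. For such $b$, \eqref{major} bounds the integrand by a constant times
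\[
\int_{K_J}e^{-(\rho+\delta\lambda)(H(l'^{-1}\bar nl'))}dl'.
\]
This function is integrable on $\overline N_I$ by the Gindikin--Karpelevich theorem \cite[Chapter IV, \S6]{Hel}, because $\langle\lambda,\alpha\rangle>0$ for all roots $\alpha$ of $N_I$. Existence and continuity of $u_I$ follow by dominated convergence.

Finally, Langlands' formula provides $u$ with $u_J(e,e)\neq0$. Hence $|e^{(\rho-\nu)(X)}u(e^X)|$ is bounded away from zero for $X=\sum_{j\in J}x_jX_j$ with all $x_j\geq x_0$, if $x_0$ is large. We can take $X'=x_0\sum_{j\in J\setminus I}X_j$.
\end{proof}

\section{Proof of the main results}\label{sec3}
All the upper bounds come from the following estimate for convolution powers. For an admissible $\theta$ we set
\[
\Theta(s)=s^{1-1/p}(\log s)^{(d-1)/p},\qquad s\geq e.
\]

\begin{proposition}\label{pro7}
Let $\theta$ be admissible. There is $C=C(G,\theta)$ such that
\[
\int_{E^m}h_\theta(g_1\cdots g_m)\,dg_1\ldots dg_m\leq\big(C\,\Theta(s)\big)^m
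\]
for every $m\geq1$, every $s\geq e$ and every relatively compact Borel set $E=E^{-1}$ with $\meas E\leq s$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $G$ and $\theta$. We renumber the coordinates so that $\theta_j=1/p$ exactly for $j\leq d$. Decreasing the other coordinates increases $h_\theta$, so we may suppose that
\[
\theta_j=\frac1p\quad(j\leq d),\qquad\theta_j=\frac1p+\eta\quad(j>d),
\]
with a fixed small $\eta>0$. For $\eta=0$ both $\theta$ and $\rho-\theta$ would be positive multiples of $\rho$. We can thus choose $\eta$ so that they are strictly dominant and, with $c_0$ as in \eqref{triv},
\begin{equation}\label{eta}
2\eta<\frac1p,\qquad3\eta\leq c_0\Big(1-\frac2p-2\eta\Big).
\end{equation}
In particular $Q(\theta)\neq0$.

Let $T_z=\Pi_z(\chi_E)$. Since $E$ is relatively compact, $T_z$ is entire in $z$ and bounded when $\re z$ is bounded. Let $R(z)$ be its spectral radius and
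\[
\Psi(z)=|Q(z)|\,R(z).
\]
By Section \ref{secrad}, $\log\Psi$ is plurisubharmonic.

\medskip\noindent{\it Step 1: reduction to the spectral radius.}
Call $a_m$ the integral in the statement. Since $\theta$ is dominant and $E=E^{-1}$, \eqref{hc1} gives $T_\theta^m1\geq a_m$ pointwise. The operator $T_\theta$ preserves positivity, so $T_\theta^{mj}1\geq a_m^j$ for all $j$, and therefore $a_m\leq R(\theta)^m$. It is thus enough to prove that
\begin{equation}\label{goal}
\Psi(\theta)\lesssim\Theta(s).
\end{equation}

\medskip\noindent{\it Step 2: two boundary estimates.}
Let $B\supset E$ be compact and $K$-bi-invariant, and suppose that $\re z=\beta\in[0,c_0]^r$. We have
\[
|T_z^{m+2}\phi|\leq\Pi_\beta(\chi_B*\chi_E^{*m}*\chi_B)|\phi|,
\]
so that $\|T_z^{m+2}\|\leq(\meas B)^2s^m$ by \eqref{triv}. Letting $m\to\infty$ we get $R(z)\leq s$. Together with \eqref{planch}, this shows that for some $C_1\geq1$
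\begin{equation}\label{two}
\sup_{\re z\in[0,c_0]^r}\Psi(z)\leq C_1s,\qquad\int_{\R^r}\Psi(\rho+iy)^2dy\leq C_1s.
\end{equation}

\medskip\noindent{\it Step 3: interpolation.}
Let $2<q<\infty$ and let $\xi\in\R^r$ satisfy
\begin{equation}\label{region}
0\leq\xi_j-\frac1q\leq c_0\Big(1-\frac2q\Big),\qquad j=1,\ldots,r.
\end{equation}
We claim that
\begin{equation}\label{hy}
\int_{\R^r}\Psi(\xi+iy)^q\,dy\leq(C_1s)^{q-1}.
\end{equation}
Condition \eqref{region} means that $\xi=\beta+\frac2q(\rho-\beta)$ for some $\beta\in[0,c_0]^r$. For fixed $y$, the function
\[
\zeta\longmapsto\log\Psi(\beta+\zeta(\rho-\beta)+iy)
\]
is subharmonic in $\C$ and bounded above on the strip $0\leq\re\zeta\leq1$. Its value at $2/q$ is therefore at most its integral against the harmonic measure of the strip at that point. This measure gives mass $1-2/q$ to the line $\re\zeta=0$ and mass $2/q$ to the line $\re\zeta=1$. By the first estimate in \eqref{two},
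\begin{multline*}
\log\Psi(\xi+iy)\leq\Big(1-\frac2q\Big)\log(C_1s)\\
+\frac2q\int_\R\log\Psi\big(\rho+iy+i\tau(\rho-\beta)\big)\,d\mu_q(\tau),
\end{multline*}
where $\mu_q$ is a probability measure independent of $y$. Jensen's inequality gives
\[
\Psi(\xi+iy)^q\leq(C_1s)^{q-2}\int_\R\Psi\big(\rho+iy+i\tau(\rho-\beta)\big)^2d\mu_q(\tau).
\]
We integrate in $y$ and use the second estimate in \eqref{two} to obtain \eqref{hy}.

\medskip\noindent{\it Step 4: averaging over a thin polydisc.}
Let $L=\log s\geq1$ and let $e_1,\ldots,e_r$ be the standard basis of $\C^r$. For $\zeta=\zeta'+i\zeta''$ in the polydisc $\Omega=\{\zeta\in\C^r:\ \max_j|\zeta_j|<\eta\}$ we set
\[
z(\zeta)=\theta+\zeta_1(e_1+\ldots+e_r)+\frac1L\sum_{j=2}^d\zeta_je_j+\sum_{j=d+1}^r\zeta_je_j,
\]
and we define $q=q(\zeta')$ by
\[
\frac1q=\frac1p+\zeta_1'-\frac\eta L .
\]
Then $1/p-2\eta<1/q<1/p+\eta$ and
\[
\re z_j(\zeta)-\frac1q=
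\begin{cases}
\eta/L&j=1,\\
(\zeta_j'+\eta)/L&2\leq j\leq d,\\
\zeta_j'+\eta+\eta/L&j>d.
\end{cases}
\]
These numbers lie in $[0,3\eta]$. By \eqref{eta} we have $2<q<\infty$, and $\xi=\re z(\zeta)$ satisfies \eqref{region}.

For fixed $\zeta'$, let $\Omega_{\zeta'}=\{\zeta'':\,\zeta'+i\zeta''\in\Omega\}$ and let $V(\zeta')$ be its volume. The linear map $\zeta''\mapsto\operatorname{Im}z(\zeta)$ has determinant $L^{1-d}$, so \eqref{hy} gives
\[
\int_{\Omega_{\zeta'}}\Psi(z(\zeta))^q\,d\zeta''\leq L^{d-1}(C_1s)^{q-1}.
\]
By Jensen's inequality, the mean of $\log\Psi(z(\zeta))$ over $\Omega_{\zeta'}$ is at most
\[
\Big(1-\frac1q\Big)(L+\log C_1)+\frac{d-1}q\log L+\frac1q\log\frac1{V(\zeta')}.
\]
We integrate this bound against the probability measure $V(\zeta')\,d\zeta'/\operatorname{vol}\Omega$. This measure is even in $\zeta_1'$, so the mean of $1/q$ is exactly $1/p-\eta/L$. The last term contributes $O(1)$, because $V|\log V|$ is bounded and independent of $L$. The sub-mean value inequality on $\Omega$ now yields
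\[
\log\Psi(\theta)\leq\Big(1-\frac1p\Big)L+\frac{d-1}p\log L+O(1).
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first prove \eqref{oper}. By approximation in $L^1$ we may assume that $|f|\leq\chi_E$, where $E=E^{-1}$ is relatively compact and $\meas E\leq2s$. Let $T=\pi(f)$ and let $v$ satisfy \eqref{disp}. Then
\begin{equation}\label{power}
\langle(T^*T)^mv,v\rangle\leq\int_{E^{2m}}|u_{v,v}(g_1\cdots g_{2m})|\,dg_1\ldots dg_{2m}.
\end{equation}
By the subadditivity of $|\kappa|$ there is a constant $c_E$ such that $h_\theta(g_1\cdots g_{2m})^{-1}\leq e^{2mc_E}$ on $E^{2m}$. Hence \eqref{disp} and Proposition \ref{pro7} give
\[
\langle(T^*T)^mv,v\rangle\leq C_{v,\epsilon}\big(e^{\epsilon c_E}C\,\Theta(2s)\big)^{2m}.
\]
Letting $m\to\infty$ and then $\epsilon\to0$, we see that the spectral measure of $T^*T$ at $v$ is supported in $[0,C^2\Theta(2s)^2]$. The spectral projection of the complement of this interval thus vanishes on a set with dense span, and so it is zero. Therefore $\|T\|\leq C\Theta(2s)\lesssim\Theta(s)$.

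Now let $v,w$ be arbitrary unit vectors, and let $E_0$ be a compact subset of the open set $\{|u_{v,w}|>t\}$, with $s=\meas E_0\geq e$. Taking $f=\chi_{E_0}\overline{u_{v,w}}/|u_{v,w}|$ we obtain
\begin{equation}\label{ts}
ts\leq\langle\pi(f)v,w\rangle\lesssim\Theta(s).
\end{equation}
Thus $s\lesssim t^{-p}(\log s)^{d-1}$. This implies first $\log s\lesssim\log(e/t)$, and then $s\lesssim t^{-p}(\log(e/t))^{d-1}$. The last bound is trivial when $s<e$, so \eqref{main} follows by inner regularity.
\end{proof}

We can now prove the asymptotic law. We compute the limit for $K$-finite vectors and extend it by means of the uniform estimate.

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the notation of Section \ref{seclang}. Let $\theta=\rho-\lambda$, $\vartheta=\min_j\theta_j$ and $I=\{j:\ \theta_j=\vartheta\}$. Since $\lambda$ is dominant and non-zero, $\vartheta<1/2$. We can write
\[
\lambda=(1-2\vartheta)\rho-\sum_{j\notin I}c_j\alpha_j,\qquad c_j>0.
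\]
Distinct simple roots have non-positive inner product, so $\langle\lambda,\alpha_i\rangle>0$ for $i\in I$. Hence $I\subset J$, and Proposition \ref{pro6} applies. Its last assertion gives a coefficient with $|u(e^Ye^{X'})|\gtrsim e^{-\vartheta|y|}$ when all the $y_i$ are large. Since $u$ vanishes at infinity, $\vartheta>0$. Thus $\theta$ is admissible, with $p=1/\vartheta$ and $d=\#I$.

By Proposition \ref{pro6} and \eqref{npp}, the $K$-finite vectors satisfy \eqref{disp}. Theorem \ref{thm2} then gives \eqref{main}.

Next let $u$ be a $K$-finite coefficient. We split the variables in \eqref{polar} as $x=(y,x')$ and $X=Y+X'$, where $y=(x_i)_{i\in I}$. The roots orthogonal to $\lambda$ vanish on $\fa_J\supset\fa_I$, so the polynomial factor in \eqref{npp} depends only on $x'$. Hence, for some $\delta>0$,
\begin{equation}\label{dom}
e^{|y|/p}|u(ke^Xk')|\leq C_u\,e^{-(1+\delta)|x'|/p}.
\end{equation}
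As $\min_iy_i\to\infty$, the left-hand side tends to
\[
\gamma(k,x',k')=|u_I(k,e^{X'}k')|.
\]
Also, $D(x)$ tends to a limit $D_\infty(x')$, which is positive when all the coordinates of $x'$ are positive.

Write $t=e^{-\ell/p}$ and $y=(\ell+\tau)\omega$, where $\tau>-\ell$ and $\omega$ belongs to the simplex $\{\omega_i\geq0,\ \sum\omega_i=1\}$. Then $dy=(\ell+\tau)^{d-1}d\tau\,d\omega$, where $d\omega$ has total mass $1/(d-1)!$. By \eqref{polar},
\[
\frac{\meas\{|u|>t\}}{t^{-p}\,\ell^{d-1}}=\int\Big(1+\frac\tau\ell\Big)^{d-1}e^{\tau+|x'|}D(x)\,d\tau\,d\omega\,dx'\,dk\,dk',
\]
the integral being extended to the set where $\tau>-\ell$ and $e^{|y|/p}|u(ke^Xk')|>e^{\tau/p}$. By \eqref{dom} this set is contained in the region $\tau\leq p\log C_u-(1+\delta)|x'|$, on which $e^{\tau+|x'|}$ is integrable. On the set of integration, the factor $(1+\tau/\ell)^{d-1}$ is bounded uniformly for $\ell\geq1$. By dominated convergence the integral tends, as $\ell\to\infty$, to
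\[
\frac1{(d-1)!}\int\gamma(k,x',k')^p\,e^{|x'|}D_\infty(x')\,dx'\,dk\,dk'.
\]
So the limit \eqref{limit} exists for $K$-finite vectors. By Proposition \ref{pro6}, $\gamma$ is continuous, and it is not identically zero for at least one $u$. For this $u$ the limit is positive.

To pass to general vectors we use a perturbation argument familiar from eigenvalue asymptotics \cite{BS}. For a measurable function $u$ on $G$ let $\Lambda^+(u)$ and $\Lambda^-(u)$ be the upper and lower limits of the quotient in \eqref{limit}. For $0<\epsilon<1$ we have
\[
\{|u+u'|>t\}\subset\{|u|>(1-\epsilon)t\}\cup\{|u'|>\epsilon t\},
\]
and therefore $\Lambda^\pm(u+u')\leq(1-\epsilon)^{-p}\Lambda^\pm(u)+\epsilon^{-p}\Lambda^+(u')$. Optimizing in $\epsilon$ we obtain
\begin{equation}\label{subadd}
\Lambda^\pm(u+u')^{\frac1{p+1}}\leq\Lambda^\pm(u)^{\frac1{p+1}}+\Lambda^+(u')^{\frac1{p+1}}.
\end{equation}
By \eqref{main}, $\Lambda^+(u_{v,w})\leq C\|v\|^p\|w\|^p$ for all $v,w$. Hence \eqref{subadd} shows that $\Lambda^+(u_{v,w})$ and $\Lambda^-(u_{v,w})$ are continuous on $\cH\times\cH$. They agree on $K$-finite vectors, so the limit $\Lambda(v,w)$ always exists.

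Finally, for fixed $w$ the set $\{v:\ \Lambda(v,w)=0\}$ is a closed subspace, by \eqref{subadd}. It is invariant under $\pi$ because $G$ is unimodular. The same holds with the roles of $v$ and $w$ exchanged. By irreducibility, if $\Lambda$ vanished at one pair of non-zero vectors it would vanish identically, and we have seen that it does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $\mathcal S$ be a set of pairwise strongly orthogonal positive roots. For the groups and representations in the statement, \cite[Theorem 1.1]{Oh} implies that every $K$-finite vector satisfies \eqref{disp} with $\theta=\frac12\sum_{\alpha\in\mathcal S}\alpha$. Let $\varepsilon_i$ denote the usual diagonal coordinates on $\fa$.

For $SL(n,\R)$ we take $\mathcal S=\{\varepsilon_i-\varepsilon_{n+1-i}:\ i\leq n/2\}$. At the $j$-th fundamental coweight, $\theta$ equals $\frac12\min\{j,n-j\}$ and $2\rho$ equals $j(n-j)$. Hence
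\[
\theta_j=\frac1{2\max\{j,n-j\}},\qquad p=2(n-1),\qquad d=2.
\]
For $Sp(n,\R)$ we take $\mathcal S=\{2\varepsilon_1,\ldots,2\varepsilon_n\}$. At the point $(1,\ldots,1,0,\ldots,0)$ with $j$ ones, $\theta$ equals $j$ and $2\rho$ equals $j(2n+1-j)$. Hence
\begin{equation}\label{sp}
\theta_j=\frac1{2n+1-j},\qquad p=2n,\qquad d=1.
\end{equation}
In both cases we conclude by Theorem \ref{thm2}.
\end{proof}

It remains to prove the Strichartz estimates.

\begin{proof}[Proof of Theorem \ref{thm4}]
We may assume that $\cD$ is stable under multiplication by scalars of modulus one and, in case (b), that $\cN$ contains these scalars. In both cases $\cD$ lies in the unit ball, so $\|\pi(g)v\|_\cD\leq1$.

Let $E_0$ be a compact subset of the open set $\{g:\ \|\pi(g)v\|_\cD>t\}$, with $s=\meas E_0\geq e$, and let $E=E_0\cup E_0^{-1}$. By compactness there is a Borel map $g\mapsto w(g)\in\cD$ on $E_0$, with finitely many values, such that $\re\langle\pi(g)v,w(g)\rangle>t$. Hence
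\[
ts\leq\Big\|\int_{E_0}\pi(g)^{-1}w(g)\,dg\Big\|.
\]
As in \eqref{ts}, it suffices to bound the right-hand side by $C\Theta(s)$.

In case (a) its square is at most
\[
\int_{E_0}\int_{E_0}h_\theta(g'g^{-1})\,dg\,dg'\leq\int_{E^2}h_\theta(g_1g_2)\,dg_1dg_2,
\]
and we apply Proposition \ref{pro7} with $m=2$.

In case (b) we write $w(g)=U(g)^{-1}w$, where $U(g)\in\cN$ takes finitely many values. It suffices to bound the norm of $T=\int_{E_0}U(g)\pi(g)\,dg$. Since $\pi(G)$ normalizes $\cN$, the operator $(T^*T)^m$ is an integral over $E_0^{2m}$ of operators of the form $U\pi(g_1^{-1}g_2\cdots g_{2m-1}^{-1}g_{2m})$, with $U\in\cN$ depending on the $g_i$. For every $v'\in\cH$ we therefore have
\[
\langle(T^*T)^mv',v'\rangle\leq\int_{E^{2m}}\|\pi(g_1\cdots g_{2m})v'\|_{\cN v'}\,dg_1\ldots dg_{2m}.
\]
This replaces \eqref{power}, and the argument following that formula gives $\|T\|\lesssim\Theta(s)$.

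The $L^q$ estimates follow by integrating the distribution function over $0<t\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor5}]
Let $\cN$ be the group of time-frequency shifts multiplied by scalars of modulus one. It is normalized by the metaplectic operators. By the dispersive estimate \cite[Theorem 1]{CNT}, every Schwartz function $\phi$ satisfies
\[
\sup_{z\in\R^{2n}}|\langle\widehat S\phi,\phi_z\rangle|\leq C_\phi(\lambda_1\cdots\lambda_n)^{-1/2},
\]
where $\lambda_1,\ldots,\lambda_n$ are the $n$ largest singular values of the projection $S\in Sp(n,\R)$ of $\widehat S$. This is condition (b) of Theorem \ref{thm4} with $\theta=\frac12\sum\varepsilon_i$. The coordinates of $\theta$ are half of those in \eqref{sp}, so $p=4n$ and $d=1$.
\end{proof}

\section{Concluding remarks}\label{sec4}

\subsection{The choice of function spaces}
By Theorem \ref{thm1}, the space which replaces $M^1$ in \eqref{cnt} is $\cH$ itself. For Strichartz estimates, the following family of target spaces is available whenever \eqref{main} holds.

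Let $W$ be an operator on $\cH$ with Hilbert--Schmidt norm $1$. Then $\|W\pi(g)v\|^2$ is a countable convex combination of functions $|u_{v,w}(g)|^2$ with $\|w\|=1$. Since $p>2$, \eqref{main} bounds the integral of each of them, over a set of measure $s\geq e$, by $C\Theta(s)^2/s$. Arguing as after \eqref{ts}, we see that \eqref{main} also holds for $\|W\pi(g)v\|$. For $\pi$ as in Theorem \ref{thm1}, the estimate
\[
\|W\pi(g)v\|_{L^q(G;\cH)}\lesssim\|v\|
\]
therefore holds if and only if $q>p$. This covers the Sobolev spaces of $\pi$ of sufficiently negative order.

\subsection{Integrability as a hypothesis}
Let $2<p<\infty$, and suppose only that $u_{v,v}\in L^q(G)$ for all $q>p$ and all $v$ in a set with dense span. Then \eqref{main} and \eqref{oper} hold with $d=r$. This is an endpoint form, for semisimple Lie groups, of the theorem of Samei and Wiersma.

To see it, let $B$ be a compact, symmetric, $K$-bi-invariant neighbourhood of $e$ containing the set $E$ in \eqref{power}. For $g\in G$ put $\delta(g)=\meas(B^2\cap gB^2g^{-1})$. Under $(b,b')\mapsto bgb'$, the image of the Haar measure of $B\times B$ has density at most $\delta(g)$, while that of $B^3\times B^3$ has density at least $\delta(g)$ on $BgB$. By \eqref{polar}, $\meas(BgB)\gtrsim e^{2\rho(\kappa(g))}$, so $\delta(g)\lesssim e^{-2\rho(\kappa(g))}$. H\"older's inequality then gives
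\[
\int_B\int_B|u_{v,v}(bgb')|\,db\,db'\lesssim\|u_{v,v}\|_q\,h_\theta(g)^{p/q},\qquad\theta=\frac2p\,\rho .
\]
We use this to integrate out $g_1$ and $g_{2m}$ in \eqref{power}, and the rest of the proof is unchanged.

\subsection{Sharpness of the results}
Estimate \eqref{main} is attained, up to the constant, by every pair of unit vectors in Theorem \ref{thm1}.

For the normalized standard Gaussian $\phi$ we have
\[
|\langle\widehat S\phi,\phi\rangle|=\prod_{i=1}^n\Big(\frac2{\lambda_i+\lambda_i^{-1}}\Big)^{1/2}\geq(\lambda_1\cdots\lambda_n)^{-1/2}.
\]
By \eqref{hdist}, Corollary \ref{cor5} is sharp. The square of this function is a matrix coefficient of the natural representation of $Sp(n,\R)$ in $L^2(\R^{2n})$, so the second bound in Corollary \ref{cor3} is sharp too.

For the first bound, consider the quasi-regular representation of $SL(n,\R)$ in $L^2(S^{n-1})$, which has no invariant vectors. The coefficient of the constant function is $u(g)=\int_{S^{n-1}}|g\omega|^{-n/2}d\omega$. For $g=\operatorname{diag}(a_1,\ldots,a_n)$ with $a_1\geq\ldots\geq a_n>0$, we restrict the integral to $|\omega_1|\leq a_2/a_1$ and find $u(g)\gtrsim a_1^{-1}a_2^{1-n/2}$. When $a_2/a_{n-1}$ is bounded, this is comparable to $(a_n/a_1)^{1/2}\asymp h_\theta(g)$. By the remark following \eqref{hdist}, the logarithm cannot be removed. In particular, the weak-type estimate which holds in real rank one is false for $SL(n,\R)$, $n\geq3$.

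Finally, the assumption $p>2$ is essential to our method, since Step 4 in the proof of Proposition \ref{pro7} uses exponents $q>2$ on both sides of $p$. We do not know whether an analogue of Theorem \ref{thm1} holds for all irreducible tempered representations which are not square-integrable.

\end{document}
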